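\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremO}{Theorem 0}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bN}{\mathbb{N}}

\begin{document}

\title{\bf A short proof of the uniformization theorem for Bergman metrics of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebenfelt, Treuer and Xiao, building on work of Huang and Li, proved that a bounded domain in $\bC^n$ whose Bergman metric has constant holomorphic sectional curvature is biholomorphic to the unit ball minus a relatively closed null set, across which all $L^2$-holomorphic functions extend. We give a short, self-contained proof of this theorem and of its version for complex manifolds. Apart from the classical local form of a metric of constant curvature, the main tools are the Riesz representation theorem and the Weierstrass approximation theorem.
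\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Bergman metric, holomorphic sectional curvature, uniformization, moment problem.\\
Mathematics Subject Classification. Primary 32Q05; Secondary 32A36, 32Q30, 44A60.}}

\section{Introduction}

The Bergman kernel $K$ of a bounded domain in $\bC^n$ determines a K\"ahler metric $g_{i\bar j}=\partial_i\partial_{\bar j}\log K(z,z)$, which is preserved by biholomorphisms. For the unit ball $\bB^n$ one has
$$
K_{\bB^n}(z,w)=\frac{n!}{\pi^n}\,(1-\langle z,w\rangle)^{-(n+1)},\qquad \langle z,w\rangle=\sum_{j=1}^n z_j\overline{w}_j,
$$
and the holomorphic sectional curvature is identically $-2/(n+1)$. Lu showed that constancy of the curvature singles out the ball when the metric is complete.

\begin{theoremO}[Lu, \cite{Lu}]
A bounded domain in $\bC^n$ whose Bergman metric is complete and of constant holomorphic sectional curvature is biholomorphic to $\bB^n$.
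\end{theoremO}

Without completeness one must allow for thin sets whose removal does not affect the Bergman space. After partial results of Dong--Wong \cite{DW1, DW2}, the pseudoconvex case was settled by Huang--Li.

\begin{theoremA}[Huang--Li, \cite{HL25}]
The bounded pseudoconvex domains in $\bC^n$ whose Bergman metrics have constant holomorphic sectional curvature are, up to biholomorphism, of the form $\bB^n\setminus E$ with $E$ relatively closed and pluripolar.
\end{theoremA}

\begin{remark}\label{rmk:ab}
The natural setting for these questions, used in \cite{HL25}, is a connected complex manifold $M$ with the following properties.
\begin{enumerate}[(a)]
\item $K(x,x)>0$ for all $x\in M$, and $i\partial\bar\partial\log K$ is positive definite.
\item For $x\neq y$ in $M$, some element of the Bergman space vanishes at $x$ but not at $y$.
\end{enumerate}
A bounded domain has both properties, because its Bergman space contains the polynomials.
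\end{remark}

Ebenfelt--Treuer--Xiao then removed the pseudoconvexity hypothesis. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Ebenfelt--Treuer--Xiao, \cite{ETX25}]\label{thm:main}
For a bounded domain $D\subset\bC^n$, the following two statements are equivalent.
\begin{enumerate}[\rm (1)]
\item The holomorphic sectional curvature of the Bergman metric of $D$ is a constant $\tau$.
\item There is a biholomorphism of $D$ onto a domain $\Omega\subset\bB^n$ such that $E=\bB^n\setminus\Omega$ has Lebesgue measure zero (so $E\subset\partial\Omega$) and each $L^2$-holomorphic function on $\Omega$ is the restriction of one on $\bB^n$.
\end{enumerate}
When they hold, $\tau=-2/(n+1)$ and $K_\Omega=K_{\bB^n}$ on $\Omega\times\Omega$.
\end{theorem}

A set $E$ as in (2) is called \emph{Bergman-negligible} in \cite{ETX25}. We also prove the manifold version from that paper, stated as Theorem \ref{thm:general} below.

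The original proof has three parts. The cases $\tau>0$ and $\tau=0$ are excluded by two separate arguments in \cite{HL25}, the second being joint work with Treuer. For $\tau<0$, Huang--Li use the rigidity and extension theorems of Calabi \cite{Ca} to realize $D$ as a domain $\Omega\subset\bB^n$ with kernel $\phi(z)\overline{\phi(w)}(1-\langle z,w\rangle)^{-\mu}$, where $\mu=-2/\tau$. Finally, \cite{ETX25} shows that the measure $|\phi|^2\chi_\Omega\, m_{2n}$ is unitarily invariant, where $m_{2n}$ is Lebesgue measure. Stirling's formula then shows that $\Omega$ reaches the unit sphere, a density point argument shows that $E$ is null, and a further argument determines $\phi$ and $\mu$.

More recently, Ebenfelt--Treuer--Xiao \cite{ETX26} have extended the case $\tau<0$ from the ball to arbitrary bounded homogeneous models, by means of a new extension theorem of Calabi type and a separate argument for the scaling constant. For related results on Stein manifolds, see Huang--Li \cite{HL26} and Yuan \cite{Yu}.

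The proof given here uses none of these results. It rests on three observations.
\begin{itemize}
\item The vectors that represent suitably normalized Taylor coefficients at one point form an orthogonal basis of the Bergman space. They are globally defined from the start, and quotients of them give the map into the ball. Nothing has to be continued along paths.
\item Pairing these vectors with the powers of a bounded function rules out $\tau>0$ and $\tau=0$ by a single inequality.
\item The second moment of $|\phi|^2\chi_\Omega$ shows that $\mu>n$. In this range the moment problem has an explicit solution, and uniqueness gives
$$
|\phi|^2\chi_\Omega=\mathrm{const}\cdot(1-|z|^2)^{\mu-n-1}\quad\text{almost everywhere in }\bB^n .
$$
The nullity of $E$, the value of $\mu$ and the constancy of $\phi$ are all read off from this identity.
\end{itemize}

\begin{remark}
Several ingredients come from earlier work. The plan of embedding in the ball, and the use of (b) to obtain injectivity, follow \cite{HL25}; see also Mok \cite{Mok}. The moment problem entered the subject through the flat case in \cite{HL25}. The basis $\{z^\alpha\phi\}$ and its moments appear in \cite{ETX25}, where they are derived from the Huang--Li embedding; we obtain the basis first and the embedding from it. Lemma \ref{lem:basis} may be viewed as an explicit special case of Calabi's rigidity. Up to a linear change, our map $F$ is Bergman's representative map, which was used in \cite{Lu}, and Dong--Wong \cite{DW1} showed that on a bounded domain with $\tau<0$ it is holomorphic with values in a ball. The weight in Lemma \ref{lem:moment} is that of the standard weighted Bergman spaces \cite{Zhu}, and the threshold $\mu=n$ is familiar from the theory of subnormal operator tuples (see, e.g., \cite{CY}).
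\end{remark}

Section \ref{sec:prelim} collects the classical facts that we need. The proof occupies Section \ref{sec:proof}: we construct the basis and determine the sign of $\tau$ in \S\ref{sub:basis}, embed in the ball in \S\ref{sub:embed}, and identify the image in \S\ref{sub:finish}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bergman space}

Let $M$ be a connected complex manifold of dimension $n\geq1$. Its Bergman space $A^2(M)$ is the Hilbert space of holomorphic $n$-forms of finite norm for the inner product $(f,h)=2^{-n}i^{n^2}\int_M f\wedge\overline h$. In a chart we identify a form with its coefficient. For a domain in $\bC^n$ this gives the usual space of $L^2$-holomorphic functions. Convergence in $A^2(M)$ implies locally uniform convergence in every chart. For $w$ in a chart, $K_w=K(\cdot,w)\in A^2(M)$ is defined by $f(w)=(f,K_w)$, and $K(w,w)=\sum_j|h_j(w)|^2$ for every orthonormal basis $\{h_j\}$.

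\subsection{The moment problem}

We write $\bN=\{0,1,2,\dots\}$ and $(\mu)_\ell=\mu(\mu+1)\cdots(\mu+\ell-1)$, with $(\mu)_0=1$. For $\mu>n$, the function
$$
\rho_\mu(z)=\frac{\Gamma(\mu)}{\pi^n\,\Gamma(\mu-n)}\,(1-|z|^2)^{\mu-n-1}
$$
is positive and integrable on $\bB^n$.

\begin{lem}\label{lem:moment}
Let $\mu>n$. If $h\in L^1(\bB^n)$ satisfies
\begin{equation}\label{eq:moments}
\int_{\bB^n} z^\alpha\overline z^\beta\, h\,dm_{2n}=\frac{\alpha!}{(\mu)_{|\alpha|}}\,\delta_{\alpha\beta},\qquad \alpha,\beta\in\bN^n,
\end{equation}
then $h=\rho_\mu$ almost everywhere.
\end{lem}

\begin{proof}
The function $\rho_\mu$ satisfies \eqref{eq:moments}, by the substitution $z_j=\sqrt{t_j}\,e^{i\theta_j}$ and Dirichlet's integral
$$
\int_{t_j>0,\ \sum t_j<1} t^\alpha\Big(1-\sum t_j\Big)^{\mu-n-1}dt=\frac{\alpha!\,\Gamma(\mu-n)}{\Gamma(\mu+|\alpha|)}.
$$
So $h-\rho_\mu$ annihilates all polynomials in $z,\overline z$. By Weierstrass' theorem it annihilates $C(\overline{\bB^n})$, and hence vanishes almost everywhere.
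\end{proof}

\subsection{Bochner's local theorem}

For $\tau\in\mathbb R$, set $\mu=2/|\tau|$ if $\tau\neq0$, and let
\begin{equation}\label{eq:k}
k(t)=\sum_{\ell=0}^\infty a_\ell t^\ell=
\begin{cases}
(1-t)^{-\mu}, & \tau<0,\\
e^t, & \tau=0,\\
(1+t)^{\mu}, & \tau>0.
\end{cases}
\end{equation}
The only fact we need from differential geometry is that a K\"ahler metric of constant holomorphic sectional curvature is locally a complex space form.

\begin{thm}[Bochner, \cite{Bo}]\label{thm:bochner}
If a K\"ahler metric $g$ has constant holomorphic sectional curvature $\tau$, then every point is the origin of a holomorphic chart $z$ in which $g_{i\bar j}=\partial_i\partial_{\bar j}\log k(|z|^2)$.
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

Theorem \ref{thm:main} will be proved together with its manifold version, which is also due to Ebenfelt--Treuer--Xiao \cite{ETX25}.

\begin{thm}\label{thm:general}
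Let $M$ be a connected $n$-dimensional complex manifold with properties {\rm (a)} and {\rm (b)}. The holomorphic sectional curvature of its Bergman metric is a negative constant $\tau$ if and only if $M$ is biholomorphic to a domain $\Omega$ as in part {\rm (2)} of Theorem \ref{thm:main}. In that case $\tau=-2/(n+1)$ and $K_\Omega=K_{\bB^n}$ on $\Omega\times\Omega$.
\end{thm}

Let $M$ satisfy (a) and (b), and suppose that its Bergman metric has constant holomorphic sectional curvature $\tau$, for the moment of any sign. Fix $p\in M$ and a chart $z$ centered at $p$ as in Theorem \ref{thm:bochner}. On a small coordinate ball $U$ about $p$, of radius less than $1$, the function $\log K(z,z)-\log k(|z|^2)$ is pluriharmonic. It therefore equals $\log|\phi|^2$ for a zero-free holomorphic function $\phi$ on $U$. Polarizing, we get
\begin{equation}\label{eq:kernel}
K(z,w)=\phi(z)\overline{\phi(w)}\,k(\langle z,w\rangle)=\phi(z)\overline{\phi(w)}\sum_{\alpha\in\bN^n}c_\alpha z^\alpha\overline w^\alpha,\qquad z,w\in U,
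\end{equation}
where $c_\alpha=a_{|\alpha|}\,|\alpha|!/\alpha!$ is real and $c_0=1$.

\subsection{An orthogonal basis and the sign of the curvature}\label{sub:basis}

By Cauchy's estimates, each Taylor coefficient of $f/\phi$ at $z=0$ is a bounded linear functional of $f\in A^2(M)$. The Riesz representation theorem thus gives elements $e_\alpha\in A^2(M)$ such that
\begin{equation}\label{eq:riesz}
(f,e_\alpha)=\text{the coefficient of $z^\alpha$ in $f/\phi$},\qquad f\in A^2(M).
\end{equation}

\begin{lem}\label{lem:basis}
The $e_\alpha$ span a dense subspace of $A^2(M)$. Moreover, $e_\alpha=c_\alpha z^\alpha\phi$ on $U$, and $(e_\alpha,e_\beta)=c_\alpha\delta_{\alpha\beta}$.
\end{lem}

\begin{proof}
A form orthogonal to every $e_\alpha$ vanishes near $p$, and hence on $M$. For $w\in U$, \eqref{eq:kernel} and \eqref{eq:riesz} give
$$
e_\alpha(w)=(e_\alpha,K_w)=\overline{(K_w,e_\alpha)}=c_\alpha w^\alpha\phi(w).
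$$
Applying \eqref{eq:riesz} to this expression yields $(e_\alpha,e_\beta)=c_\alpha\delta_{\alpha\beta}$.
\end{proof}

\begin{lem}\label{lem:sign}
If $M$ is a bounded domain in $\bC^n$, then $\tau<0$.
\end{lem}

\begin{proof}
One of the Euclidean coordinate functions of $M$ has nonzero $z_1$-derivative at $p$. Translating and scaling it, we obtain a holomorphic function $u$ on $M$ with $|u|\leq1$, $u(p)=0$ and $b:=\partial u/\partial z_1(p)\neq0$. Then $\|u^\ell e_0\|\leq\|e_0\|=1$, and the coefficient of $z_1^\ell$ in $u^\ell e_0/\phi=u^\ell$ is $b^\ell$. By \eqref{eq:riesz} and the Cauchy--Schwarz inequality,
$$
0<|b|^{2\ell}=\big|(u^\ell e_0,e_{(\ell,0,\dots,0)})\big|^2\leq\|e_{(\ell,0,\dots,0)}\|^2=a_\ell,\qquad \ell\geq1 .
$$
If $\tau=0$, then $a_\ell=1/\ell!$ and this fails for large $\ell$. If $\tau>0$, it fails for $\ell=\lfloor\mu\rfloor+2$, where $a_\ell=\binom{\mu}{\ell}\leq0$.
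\end{proof}

\subsection{Embedding in the ball}\label{sub:embed}

From now on we assume $\tau<0$. Then $k(t)=(1-t)^{-\mu}$ and $c_\alpha=(\mu)_{|\alpha|}/\alpha!>0$. By Lemma \ref{lem:basis}, the forms $f_\alpha=e_\alpha/c_\alpha$ are an orthogonal basis of $A^2(M)$, with $\|f_\alpha\|^2=1/c_\alpha$ and $f_\alpha=z^\alpha\phi$ on $U$.

\begin{pro}\label{pro:embed}
The chart $z$ extends to a biholomorphism $F$ from $M$ onto a domain $\Omega\subset\bB^n$. The form $f_0$ has no zeros, and $f_\alpha=F^\alpha f_0$ for all $\alpha$.
\end{pro}

\begin{proof}
Let $M'=\{f_0\neq0\}$. It contains $U$, and as the complement of a proper analytic subset it is connected and dense. On $M'$ define
$$
F=\big(f_{\varepsilon_1}/f_0,\dots,f_{\varepsilon_n}/f_0\big),
$$
where $\varepsilon_1,\dots,\varepsilon_n$ are the unit multi-indices. On $U$ we have $F=z$ and $f_\alpha=F^\alpha f_0$. The latter identity persists on $M'$ by the identity theorem. Hence, in any chart around $x\in M'$,
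\begin{equation}\label{eq:diag}
K(x,x)=\sum_\alpha c_\alpha|f_\alpha(x)|^2=|f_0(x)|^2\sum_{\ell=0}^\infty a_\ell\,|F(x)|^{2\ell}.
\end{equation}
The series $\sum a_\ell t^\ell$ diverges for $t\geq1$, since $a_\ell>0$ and $k(t)\to\infty$ as $t\uparrow1$. So $|F|<1$ on $M'$. It follows that $|f_\alpha|\leq|f_0|$ on $M'$, and by continuity on $M$. A zero of $f_0$ would thus be a zero of $K(x,x)$, contrary to (a). Therefore $M'=M$ and $F(M)\subset\bB^n$.

By \eqref{eq:diag}, the Bergman metric is the pull-back under $F$ of the metric $\partial\bar\partial\log k(|z|^2)$ on $\bB^n$. As it is positive definite, $F$ is a local biholomorphism. Finally, suppose that $F(x)=F(y)$. The function $f/f_0$ takes equal values at $x$ and $y$ when $f=f_\alpha$, and hence for every $f\in A^2(M)$. By (b), $x=y$.
\end{proof}

\subsection{Finishing the proof}\label{sub:finish}

We identify $M$ with $\Omega$ by means of $F$, and keep the name $\phi$ for the coefficient of $f_0$, which is now a zero-free holomorphic function on all of $\Omega$. Then $\{z^\alpha\phi\}$ is an orthogonal basis of $A^2(\Omega)$, and
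\begin{equation}\label{eq:phimoments}
\int_\Omega z^\alpha\overline z^\beta\,|\phi|^2\,dm_{2n}=\frac{\alpha!}{(\mu)_{|\alpha|}}\,\delta_{\alpha\beta},\qquad\alpha,\beta\in\bN^n .
\end{equation}

\begin{pro}\label{pro:finish}
The set $E=\bB^n\setminus\Omega$ has measure zero, $\mu=n+1$, and $\phi$ is constant.
\end{pro}

\begin{proof}
Since $|z|<1$ on $\Omega$, \eqref{eq:phimoments} gives
$$
\frac n\mu=\int_\Omega|z|^2|\phi|^2\,dm_{2n}<\int_\Omega|\phi|^2\,dm_{2n}=1 .
$$
So $\mu>n$, and Lemma \ref{lem:moment} shows that
$$
|\phi|^2\chi_\Omega=\rho_\mu\quad\text{almost everywhere in }\bB^n .
$$
On $E$ the left side is zero and the right side is positive, so $m_{2n}(E)=0$. On $\Omega$ both sides are continuous, so they agree everywhere. Now $\log|\phi|^2$ is harmonic, whereas the Laplacian of $\log\rho_\mu$ at $0\in\Omega$ is $-4n(\mu-n-1)$. Hence $\mu=n+1$. Then $|\phi|^2=\rho_{n+1}$ is constant, and so is $\phi$.
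\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Suppose that the curvature is a negative constant, and let $\Omega$ be given by Proposition \ref{pro:embed}. By Proposition \ref{pro:finish}, $E$ is null, so the restriction map $A^2(\bB^n)\to A^2(\Omega)$ is an isometry and has closed range. Since $\phi$ is constant, the range contains the basis $\{z^\alpha\phi\}$. The restriction map is therefore onto, and $\Omega$ is as in part (2) of Theorem \ref{thm:main}.

Conversely, for any $\Omega$ as in (2), restriction is a unitary map from $A^2(\bB^n)$ onto $A^2(\Omega)$. It carries an orthonormal basis to an orthonormal basis, so $K_\Omega=K_{\bB^n}$ on $\Omega\times\Omega$. Thus the Bergman metric of $\Omega$, and that of any manifold biholomorphic to it, has constant holomorphic sectional curvature $-2/(n+1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
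The domain $D$ satisfies (a) and (b), and by Lemma \ref{lem:sign} the constant in (1) must be negative. All the assertions now follow from Theorem \ref{thm:general}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. \textbf{53} (1947), 179--195.

\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem{CY} S. Chavan and D. Yakubovich, \emph{Spherical tuples of Hilbert space operators}, arXiv:1401.0487.

\bibitem{DW1} R. X. Dong and B. Wong, \emph{Bergman--Calabi diastasis and K\"ahler metric of constant holomorphic sectional curvature}, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2109.01282.

\bibitem{DW2} R. X. Dong and B. Wong, \emph{Bergman representative coordinate, constant holomorphic curvature and a multidimensional generalization of Carath\'eodory's theorem}, arXiv:2209.08741.

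\bibitem{ETX25} P. Ebenfelt, J. N. Treuer and M. Xiao, \emph{Domains with Bergman metrics of constant curvature and Bergman-negligible subsets}, arXiv:2502.15089.

\bibitem{ETX26} P. Ebenfelt, J. N. Treuer and M. Xiao, \emph{A new strong rigidity phenomenon for the Bergman metric}, arXiv:2608.15998.

\bibitem{HL25} X. Huang and S.-Y. Li (in part with J. N. Treuer), \emph{Bergman metrics with constant holomorphic sectional curvatures}, J. Reine Angew. Math. (2025); see also arXiv:2302.13456.

\bibitem{HL26} X. Huang and S.-Y. Li, \emph{On point separation of Bergman space on Stein manifolds with constant holomorphic sectional curvature}, arXiv:2602.06813.

\bibitem{Lu} Q.-K. Lu, \emph{On Kaehler manifolds with constant curvature}, Chinese Math.--Acta \textbf{8} (1966), 283--298.

\bibitem{Mok} N. Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. \textbf{14} (2012), 1617--1656.

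\bibitem{Yu} Y. Yuan, \emph{Holomorphic Bergman isometries between bounded domains and the extension of Lu's theorem}, arXiv:2608.15991.

\bibitem{Zhu} K. Zhu, \emph{Spaces of holomorphic functions in the unit ball}, Graduate Texts in Mathematics 226, Springer, New York, 2005.

\end{thebibliography}

\end{document}
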